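\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\title{A short proof that $J=J^*$ for H\'enon maps\\ which are hyperbolic on $J^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Julia set $J$ of a complex H\'enon map equals the support $J^*$ of the measure of maximal entropy whenever the map is uniformly hyperbolic on $J^*$. The main step uses the maximum principle and the degree of a map of the plane. The Jacobian is arbitrary.
\end{abstract}

\section{Introduction}

Let $H$ be a complex H\'enon map, that is, a finite composition of automorphisms $(z,w)\mapsto (P(z)+aw,bz)$ of $\CC^2$, with $P$ a polynomial, $\deg P\geq 2$ and $ab\neq 0$. Two compact sets can claim to be its Julia set: the set $J=J^+\cap J^-$, and the subset $J^*$ which supports the measure of maximal entropy. Bedford and Smillie \cite{BS1991} showed that they agree when the larger one is a hyperbolic set. One would like to assume this only of the smaller one.

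\begin{problem}
Does hyperbolicity of the set $J^*$ force $J=J^*$?
\end{problem}

Forn\ae ss \cite{F2006} stated a positive answer for maps which do not preserve volume. Guerini and Peters \cite{GP2018} pointed out that his proof is incomplete, and completed it when $|\det H'|<(\deg H)^{-2}$. Dujardin \cite{D2020} then settled the Problem in full, and his is the only complete proof known to us. For dissipative maps it uses an ergodic closing lemma, the connectivity theory of \cite{BS1998}, the laminar structure and holonomy invariance of the Green currents, S{\l}odkowski's theorem, and balayage. Volume preserving maps are handled by perturbation, using the stability theory of \cite{DL2015}.

We prove the same result without these tools, by one argument for all Jacobians.

\begin{main}
If a complex H\'enon map is uniformly hyperbolic on $J^*$, then $J=J^*$.
\end{main}

The proof takes the following ideas from earlier work. If $J\neq J^*$, then some stable manifold has an open piece on which the Green function $G^-$ vanishes. We obtain this piece by the argument of Forn\ae ss \cite[proof of Theorem 2]{F2006}, who also proposed to move it along unstable manifolds. Dujardin \cite[Steps 2 and 3]{D2020} proved, for dissipative maps, that $G^-$ still vanishes on the moved piece, and that a bounded piece would sweep out an open subset of $K^-=\{G^-=0\}$.

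The new step is Theorem~\ref{persist}, a direct proof that the vanishing of $G^-$ persists on nearby discs. It does not involve the Jacobian, and the discs need not lie in stable manifolds. We can therefore use it twice, first for $H^{-1}$ and then for $H$, and this gives an interior point of $K^-$ which escapes in forward time. Such a point exists only if $H$ increases volume. By symmetry $H$ also decreases volume, which is absurd.

Section 2 lists what we quote: basic properties of the Green functions, the stable manifold theorem, and three facts about saddle points of arbitrary H\'enon maps. All of these are used in \cite{D2020} as well. Everything else is proved in Section 3.

\section{Notation and background}

We write $\Delta_r=\{y\in\CC;\ |y|<r\}$ and $\Delta=\Delta_1$. The mean value of a function $f$ on the unit circle is denoted by $\av{f}$.

Let $d\geq 2$ be the degree of $H$, and let $K^\pm$ be the set of points with bounded orbit under the positive iterates of $H^{\pm1}$. Put
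\[
J^\pm=\partial K^\pm,\qquad J=J^+\cap J^-,\qquad
G^\pm=\lim_{n\to+\infty}d^{-n}\log^+\|H^{\pm n}\|.
\]
The following is standard, see \cite{BS1991}. The function $G^\pm\geq 0$ is continuous and plurisubharmonic, its zero set is $K^\pm$, it is pluriharmonic off $J^\pm$, and $G^\pm\circ H^{\pm1}=d\,G^\pm$. The function $\max(G^+,G^-)$ is proper, so $K=K^+\cap K^-$ is compact. The set $J^*\subset J$ is the support of $dd^cG^+\wedge dd^cG^-$.

None of these sets or functions changes when $H$ is replaced by a positive iterate. Also, $H^{-1}$ becomes a H\'enon map when the two coordinates are exchanged. Hence each statement below has a \emph{mirror statement}, in which $H$ and $H^{-1}$, $+$ and $-$, and stable and unstable are exchanged.

We write $W^s_p$ and $W^u_p$ for the global stable and unstable manifolds of $p$.

\begin{theorem}\label{background}
Let $H$ be any complex H\'enon map, and let $p,q$ be periodic saddle points.
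\begin{itemize}
\item[(a)] The closure of $W^s_p$ is $J^+$.
\item[(b)] The periodic saddle points form a dense subset of $J^*$, and every transverse intersection of $W^s_p$ and $W^u_q$ lies in $J^*$.
\item[(c)] The boundary of $W^s_p\cap K^-$ in the Riemann surface $W^s_p$ lies in $J^*$.
\end{itemize}
\end{theorem}

Part (a) is from \cite{BS1991B} and part (b) from \cite[\S 9]{BLS1993}. Part (c) also comes from the methods of \cite[\S 9]{BLS1993}; see \cite[Lemma 5.1]{DL2015}. It gives no information on the interior of $W^s_p\cap K^-$, which is where the difficulty of the Problem lies.

\medskip

From now on $H$ is uniformly hyperbolic on $J^*$. After passing to an iterate, this means that there is a continuous invariant splitting $\CC^2=E^u_p\oplus E^s_p$, $p\in J^*$, into complex lines, such that $H'$ has norm at most $1/4$ on $E^s$ and $(H^{-1})'$ has norm at most $1/4$ on $E^u$.

We use the stable manifold theorem \cite[Chapter 6]{KH1995} in the following form. The local stable manifold of $p\in J^*$ is a holomorphic graph over a disc of fixed radius in $E^s_p$, tangent to $E^s_p$ at $p$. It depends continuously on $p$, it is contracted by $H$ into the local stable manifold of $H(p)$, and it contains every point whose forward orbit stays within a fixed small distance of that of $p$.

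Choose unit vectors in $E^u_p$ and $E^s_p$, let $\sigma^u_p,\sigma^s_p$ be the resulting parametrizations of the local unstable and stable manifolds, and define the \emph{chart at $p$} by
\[
\chi_p(x,y)=\sigma^u_p(\epsilon x)+\sigma^s_p(\epsilon y)-p .
\]
Other unit vectors only rotate $x$ and $y$, so if $p_k\to p$ we may assume that $\chi_{p_k}\to\chi_p$. As $\epsilon\to0$ the charts become injective on arbitrarily large bidiscs. Read in the charts, $H^{\pm1}$ preserves both axes and approaches its linear part, uniformly in $p$. We can therefore fix $\epsilon$ so small that on $\Delta_3\times\Delta_3$
\begin{equation}\label{form}
\chi_{H^{-1}(p)}^{-1}\circ H^{-1}\circ\chi_p(x,y)=\big(x\,\alpha(x,y),\,y\,\beta(x,y)\big),
\qquad |\alpha|<\tfrac12,\quad |\beta|>2,
\end{equation}
with $\alpha,\beta$ holomorphic, and so that the mirror statement holds. Put
\[
D^s_p=\chi_p(\{0\}\times\Delta_3)\subset K^+,\qquad
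D^u_p=\chi_p(\Delta_3\times\{0\})\subset K^-,
\]
and let $D^s_p(r)$, $D^u_p(r)$ be the closed concentric subdiscs of radius $r$. Since the splitting is continuous, we may also assume that $\epsilon$ is so small that \emph{all intersections between discs $D^s_p$ and $D^u_q$ are transverse}. Finally, define the compact sets
\[
S=\bigcup_{p\in J^*}D^s_p(1/4),\qquad U=\bigcup_{p\in J^*}D^u_p(1/4).
\]
Then $\bigcap_{n\geq0}H^n(S)=J^*$, and the forward orbit of every point of $W^s_p$, $p\in J^*$, enters $S$.

The functions $G^\pm\circ\chi_p$ are uniformly bounded and equicontinuous on $\overline\Delta\times\overline\Delta$. We fix numbers $\omega_n\to0$ such that they change there by at most $\omega_n$ when one coordinate changes by at most $2^{-n}$.

\section{Proof of the Main Theorem}

The first three lemmas are known, and we include their short proofs.

\begin{lemma}\label{basic}
There is a $\kappa>0$ such that for all $p,q\in J^*$:
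\begin{itemize}
\item[(i)] $D^s_p\cap D^u_q\subset J^*$;
\item[(ii)] $G^-$ is harmonic on $D^s_p\setminus J^*$;
\item[(iii)] $\av{G^-\circ\chi_p(0,\cdot)}\geq\kappa$ and $\av{G^+\circ\chi_p(\cdot,0)}\geq\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
For saddle points, (i) and (ii) follow from Theorem~\ref{background}(b) and (c). They extend to all of $J^*$ because saddle points are dense, transverse intersections persist, and uniform limits of harmonic functions are harmonic.

The first mean in (iii) is continuous in $p$. If it were zero, the maximum principle would give $D^s_p(1)\subset K$. The maps $H^{-n}$ would then be uniformly bounded on this disc, although their derivatives along it at $p$ are at least $4^n$. This contradicts Cauchy's estimate. The second inequality is the mirror statement.
\end{proof}

\begin{lemma}\label{product}
Suppose that points $\xi_k\in U$ converge to $\xi\in D^s_p$. Then, along a subsequence, $\xi_k=\chi_{q_k}(x_k,0)$ with $q_k\in J^*\cap D^s_p$, $q_k\to\xi$ and $x_k\to0$.
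\end{lemma}

\begin{proof}
We may assume that $\xi_k\in D^u_{p_k}(1/4)$ and $p_k\to p'$. The disc $D^u_{p'}$ crosses $D^s_p$ transversally at $\xi$, so $D^u_{p_k}$ meets $D^s_p$ at points $q_k\to\xi$. These lie in $J^*$ by Lemma~\ref{basic}(i). Since $\xi_k$ and $q_k$ lie on the same unstable disc and $\xi_k-q_k\to0$, their backward orbits stay uniformly close. Hence $\xi_k$ lies on the local unstable manifold of $q_k$, with coordinate $x_k\to0$.
\end{proof}

The third lemma is the inclination lemma. By the \emph{graph of $\psi$ at $q$} we mean the curve $y\mapsto\chi_q(\psi(y),y)$.

\begin{lemma}\label{incl}
Let $q\in J^*$ and $2^{-n}\leq r\leq1$. Let $\psi$ be holomorphic near $\overline\Delta_r$, with $|\psi|\leq1$. There are functions $\tau_n,\psi_n$, holomorphic near $\overline\Delta$ and bounded by $2^{-n}$ on $\overline\Delta$, such that $\tau_n(0)=0$ and
\[
H^{-n}\circ\chi_q\big(\psi(\tau_n(\zeta)),\tau_n(\zeta)\big)
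=\chi_{H^{-n}(q)}\big(\psi_n(\zeta),\zeta\big),\qquad |\zeta|\leq1 .
\]
They depend continuously on $\psi$ in the supremum norm.
\end{lemma}

\begin{proof}
By (\ref{form}), the function $y\,\beta(\psi(y),y)$ has a single simple zero in $\Delta_r$ and has modulus greater than $2r$ on the boundary. By Rouch\'e's theorem it has a holomorphic inverse $\tau$ near $\overline\Delta_{2r}$, which depends continuously on $\psi$, and $|\tau(\zeta)|\leq|\zeta|/2$. So the image under $H^{-1}$ of the graph of $\psi$ contains a graph at $H^{-1}(q)$ over the closed disc of radius $\min(2r,1)$. By (\ref{form}) the new function is bounded by $\frac12\sup|\psi|$. Repeat this $n$ times.
\end{proof}

We come to the main step.

\begin{definition}
Let $p\in J^*$, and let $V_k$ be the graph at $p$ of a holomorphic function $\phi_k$ on $\Delta$. The sequence $(V_k)$ is \emph{admissible at $p$} if $\phi_k\to0$ uniformly and $G^-$ is harmonic on $V_k\setminus U$ for all large $k$.
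\end{definition}

\begin{theorem}\label{persist}
Let $(V_k)$ be admissible at $p$, and let $z\in D^s_p(1/4)$ belong to $K^-\setminus J^*$. If $z_k\in V_k$ and $z_k\to z$, then $z_k\in K^-$ for all large $k$.
\end{theorem}

For $0<\delta<1$ let $B_\delta=\chi_p(\Delta_\delta\times\Delta)$. Call a point \emph{$\delta$-accessible} if it can be joined to $D^s_p$ by a path, endpoints included, in $B_\delta\setminus K^-$. These points form a union of components of the open set $B_\delta\setminus K^-$. We show that points near $z$ are not accessible, while points of $V_k\setminus K^-$ are.

\begin{proposition}\label{separate}
Let $z\in D^s_p(1/4)$ belong to $K^-\setminus J^*$. For some $\delta$, there is a neighborhood of $z$ which contains no $\delta$-accessible point.
\end{proposition}

\begin{proof}
We work in the chart at $p$. Put
\[
E=\{\eta\in\overline\Delta_2;\ (0,\eta)\in J^*\},\qquad
\Omega=\{\eta\in\Delta_2;\ (0,\eta)\in K^-\setminus J^*\}.
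\]
By Lemma~\ref{basic}(ii) and the minimum principle, $\Omega$ is open. Since $K^-$ is closed, $\partial\Omega\subset E\cup\partial\Delta_2$.

For $\eta\in E$, the unstable disc of $(0,\eta)$ is transverse to $\{x=0\}$ and depends continuously on $\eta$. So for small $\delta$ there is a continuous function $\gamma$ on $\overline\Delta_\delta\times E$ with $\gamma(0,\eta)=\eta$ and $(x,\gamma(x,\eta))\in K^-$. Set $\gamma(0,\eta)=\eta$ for all $\eta\in\overline\Delta_2$, and extend $\gamma$ continuously to $\overline\Delta_\delta\times\overline\Delta_2$ by Tietze's theorem. Decrease $\delta$ so that $|\gamma(x,\eta)-\eta|<1$ everywhere.

Let $N(x,y)$ be the Brouwer degree of the map $\gamma(x,\cdot):\overline\Omega\to\CC$ at the value $y$. It is defined and locally constant on the open set of those $(x,y)\in B_\delta$ for which $y\notin\gamma(x,\partial\Omega)$. This set contains $z$. It also contains $B_\delta\setminus K^-$, because $(x,\gamma(x,\eta))$ lies in $K^-$ if $\eta\in E$ and outside $B_\delta$ if $|\eta|=2$.

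Since $\gamma(0,\cdot)$ is the identity, $N=1$ at $z$ and $N=0$ at all points $(0,y)\in B_\delta\setminus K^-$. Hence $N=1$ near $z$, while $N=0$ at every $\delta$-accessible point.
\end{proof}

\begin{proposition}\label{connect}
Let $(V_k)$ be admissible at $p$ and let $0<\delta<1$. For all large $k$, every point of $V_k\setminus K^-$ lying over $\Delta_{1/2}$ is $\delta$-accessible.
\end{proposition}

\begin{proof}
For large $k$ we have $V_k\subset B_\delta$ and $|\phi_k(0)|\leq1/4$, and every $\xi\in V_k\cap U$ lying over $\Delta_{1/2}$ has the following property:
\begin{itemize}
\item[$(*)$] $\xi=\chi_q(x_0,0)$ for some $q\in J^*\cap D^s_p$ and $|x_0|<1$, the segment $\{\chi_q(tx_0,0);\ 0\leq t\leq1\}$ lies in $B_\delta$, and $V_k$ is transverse to $D^u_q$ at $\xi$.
\end{itemize}
Indeed, otherwise a sequence of counterexamples $\xi_k$ would converge to some $\xi_\infty\in D^s_p(1/2)\subset B_\delta$. The segments given by Lemma~\ref{product} shrink to $\xi_\infty$. The tangent lines of $V_k$ and $D^u_{q_k}$ at $\xi_k$ converge to those of $D^s_p$ and $D^u_{\xi_\infty}$ at $\xi_\infty$, which are distinct. So some $\xi_k$ would satisfy $(*)$ after all.

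Fix such a $k$. For $y\in\Delta_{1/2}$ write $\xi(y)=\chi_p(\phi_k(y),y)$, and put
\[
g(y)=G^-(\xi(y)),\qquad
u(y)=\begin{cases}0&\text{if $\xi(y)$ is $\delta$-accessible,}\\ g(y)&\text{otherwise.}\end{cases}
\]
We have to show that $u\equiv0$.

We have $0\leq u\leq g$, and near a point where $g>0$ either $u\equiv g$ or $u\equiv0$. So $u$ is continuous. Both functions vanish on the relatively closed set $X=\{y\in\Delta_{1/2};\ \xi(y)\in U\}$, which contains $0$. Off $X$ the function $g$ is harmonic, and so it vanishes near each of its zeros there. Hence $u$ is also harmonic off $X$.

\medskip

\emph{Claim.} For each $\eta\in X$ and all large $n$ there are holomorphic maps $f_n:\overline\Delta\to\Delta_{1/2}$, with $f_n(0)=\eta$ and $f_n\to\eta$ uniformly, such that
\begin{equation}\label{claim}
d^n\av{g\circ f_n}\geq\kappa-\omega_n,\qquad d^n\,u\circ f_n\leq2\omega_n .
\end{equation}

Apply $(*)$ to $\xi(\eta)$. Near this point $V_k$ is the graph at $q$ of a function $\psi$ on $\overline\Delta_r$ with $\psi(0)=x_0$. Take $r$ so small that $|\psi|\leq1$, the graphs of $t\psi$ for $0\leq t\leq1$ lie in $B_\delta$, and the graph for $t=0$ lies in $D^s_p$. The last condition can be met because $D^s_q$ and $D^s_p$ coincide near $q$.

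Lemma~\ref{incl}, applied to $t\psi$, gives for $|\zeta|\leq1$ a point $P_n(t,\zeta)$ on the graph of $t\psi$ whose image under $H^{-n}$ has the form $\chi_{H^{-n}(q)}(x,\zeta)$ with $|x|\leq2^{-n}$. As $G^-\circ H^{-n}=d^nG^-$, we get
\begin{equation}\label{flat}
\big|\,d^nG^-(P_n(t,\zeta))-G^-\circ\chi_{H^{-n}(q)}(0,\zeta)\,\big|\leq\omega_n
\qquad\text{for all } t\in[0,1].
\end{equation}
The map $P_n(1,\cdot)$ is holomorphic with values in $V_k$, sends $0$ to $\xi(\eta)$, and converges uniformly to $\xi(\eta)$. Define $f_n$ by $\xi(f_n(\zeta))=P_n(1,\zeta)$. The first inequality in (\ref{claim}) follows from (\ref{flat}) and Lemma~\ref{basic}(iii).

For the second, suppose that $u(f_n(\zeta))>0$, so that $P_n(1,\zeta)$ is not $\delta$-accessible. The path $t\mapsto P_n(t,\zeta)$ joins $D^s_p$ to this point within $B_\delta$, so $G^-$ vanishes somewhere on it. By (\ref{flat}), $d^nG^-$ varies by at most $2\omega_n$ along the path. This proves the Claim.

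\medskip

We finish with the classical perturbation argument for mean value inequalities. Fix $0<s<1/2$ and $\lambda>0$. Let $h$ be the harmonic function on $\Delta_s$ with boundary values $u$, and put
\[
v=h-u+\lambda g\qquad\text{on }\overline\Delta_s .
\]
If $\eta\in X\cap\Delta_s$, then $\av{h\circ f_n}=h(\eta)=v(\eta)$ for large $n$. Since $\omega_n\to0$, (\ref{claim}) gives for large $n$
\[
\av{v\circ f_n}\geq v(\eta)+d^{-n}\big(\lambda(\kappa-\omega_n)-2\omega_n\big)>v(\eta).
\]
So $v$ does not attain its maximum on $X\cap\Delta_s$. At the other points of $\Delta_s$ it is harmonic. Hence it attains its maximum on $\partial\Delta_s$, where $v=\lambda g$. Therefore
\[
h(0)=v(0)\leq\lambda\max_{\partial\Delta_s}g .
\]
Letting $\lambda\to0$, we see that the mean $h(0)$ of $u\geq0$ over $\partial\Delta_s$ is zero. Since $s$ is arbitrary, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{persist}]
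Take $\delta$ from Proposition~\ref{separate}. For large $k$ the point $z_k$ lies over $\Delta_{1/2}$ and is not $\delta$-accessible. By Proposition~\ref{connect} it belongs to $K^-$.
\end{proof}

Our first application of Theorem~\ref{persist} is to stable discs.

\begin{proposition}\label{gap}
There is a $c>0$ such that
\[
J^+\cap\{0<G^-<c\}\subset S\qquad\text{and}\qquad J^-\cap\{0<G^+<c\}\subset U .
\]
If moreover $J\neq J^*$, then $S$ contains a point of $K^-\setminus J^*$.
\end{proposition}

\begin{proof}
Let $F$ be the closure of $S\setminus H(S)$. This compact set is disjoint from $J^*$. Indeed, if $z_k\in S$ converge to $z\in J^*$, then $z\in D^u_z$, and the mirror statement of Lemma~\ref{product} gives $z_k=\chi_{q_k}(0,y_k)$ with $y_k\to0$ along a subsequence. These $z_k$ eventually lie in $H(S)$.

We claim that $G^-(F)\subset\{0\}\cup[c,\infty)$ for some $c>0$. If not, there are points $z_k\in F\setminus K^-$ converging to a point $z\in F\cap K^-$. We may assume that $z_k\in D^s_{p_k}(1/4)$ and $p_k\to p$, so that $z\in D^s_p(1/4)$. Since $\chi_{p_k}\to\chi_p$, the disc $D^s_{p_k}$ contains a graph $V_k$ at $p$ over $\Delta$, with $z_k\in V_k$ and $\phi_k\to0$ uniformly. These graphs are admissible by Lemma~\ref{basic}(ii), because $J^*\subset U$. Theorem~\ref{persist} gives $z_k\in K^-$ for large $k$, a contradiction.

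Let $q$ be a saddle point and let $z\in W^s_q\setminus S$. The first forward iterate $H^m(z)$ which lies in $S$ belongs to $F$, so
\[
G^-(z)=d^m\,G^-(H^m(z))\in\{0\}\cup[c,\infty).
\]
Since $S$ is closed and $W^s_q$ is dense in $J^+$, all values of $G^-$ on $J^+\setminus S$ lie in $\{0\}\cup[c,\infty)$. This is the first inclusion. The second is its mirror statement, and we take the smaller of the two constants.

If $F\cap K^-$ is empty, the same argument gives $G^-\geq c$ on $J^+\setminus S$. Then $J\subset S$, and by invariance $J\subset\bigcap_{n\geq0}H^n(S)=J^*$. This proves the last assertion.
\end{proof}

Our second application is to discs which escape in forward time.

\begin{proof}[Proof of the Main Theorem]
Suppose that $J\neq J^*$. By Proposition~\ref{gap} there is a point $z=\chi_p(0,y_0)\in K^-\setminus J^*$ with $p\in J^*$ and $|y_0|\leq1/4$. By Lemma~\ref{basic}(i), $z\notin U$.

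By Lemma~\ref{basic}(iii) there are $x_n$ with $|x_n|=1$ and $G^+\circ\chi_{H^n(p)}(x_n,0)\geq\kappa$. Apply Lemma~\ref{incl} with $q=H^n(p)$, $r=1$ and $\psi\equiv x_n$. We obtain the graph $V_n$ at $p$ of a function $\phi_n$ on $\Delta$ such that
\[
|\phi_n|\leq2^{-n},\qquad H^n(V_n)\subset\chi_{H^n(p)}\big(\{x_n\}\times\overline\Delta_{2^{-n}}\big).
\]
Hence $\kappa-\omega_n\leq d^nG^+\leq C$ on $V_n$, with $C$ independent of $n$. For large $n$ this gives $0<G^+<c$ on $V_n$, and then $V_n\cap J^-\subset U$ by Proposition~\ref{gap}. Since $G^-$ is pluriharmonic off $J^-$, the sequence $(V_n)$ is admissible at $p$.

The points $z_n=\chi_p(\phi_n(y_0),y_0)\in V_n$ converge to $z$. For large $n$ they lie in $K^-$, by Theorem~\ref{persist}. They also lie outside the closed set $U$, hence outside $J^-=\partial K^-$. So for large $n$ the point $z_n$ is interior to $K^-$, and $t:=G^+(z_n)>0$.

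We conclude with a volume argument which goes back to \cite{FM1989}. The compact set $Y=K^-\cap\{G^+\leq3t/2\}$ contains a neighborhood of $z_n$. Its compact subset $H^{-1}(Y)=K^-\cap\{G^+\leq3t/(2d)\}$ does not contain $z_n$, and so has strictly smaller volume. Thus the constant $|\det H'|$ is greater than $1$.

We have shown that $J\neq J^*$ implies $|\det H'|>1$. By the mirror statement it also implies $|\det H'|<1$. Hence $J=J^*$.
\end{proof}

\end{document}
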